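\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage[body={6in,9in}]{geometry}
\usepackage{amssymb,amsmath}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\cH}{H}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
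\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title[Prescribed $3$-torsion and Tate-Shafarevich groups]{Genus two curves with prescribed $3$-torsion and Tate-Shafarevich groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r$, we construct genus two Jacobians $J$ with surjective mod $3$ Galois representation such that $\Sha(J_d)[3]$ has rank at least $r$ for a positive proportion of the quadratic twists $J_d$. These appear to be the first cases of a conjecture of Bhargava, Klagsbrun, Lemke Oliver and Shnidman at an odd prime $\ell$ in which the $\ell$-torsion is irreducible. The mod $3$ representation can be prescribed, and the ground field is a number field depending on it and on $r$. Over $\Q$ we prove the same result with upper density. In particular, $\Sha[3]$ is unbounded among the genus two Jacobians over $\Q$ with any fixed mod $3$ representation. The proofs use Ramsey theory in place of a count of $3$-Selmer elements.
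\end{abstract}

\maketitle

\section{Introduction}

We show that a positive proportion of the Tate-Shafarevich groups in a quadratic twist family can have large $3$-torsion when there is no isogeny to account for it. The argument is combinatorial, and requires no information on how the $3$-Selmer groups are distributed.

\subsection{Results}

Let $F$ be a number field. The \emph{height} of $d\in F^\times/F^{\times2}$ is the product of the norms of the primes at which $d$ has odd valuation, and all densities are taken with respect to this height. For $F=\Q$ this orders the squarefree integers by absolute value. We write $A_d$ for the quadratic twist of an abelian variety $A/F$.

Bhargava, Klagsbrun, Lemke Oliver and Shnidman \cite[Conj.~1.1]{BKLOS} conjectured that elements of any given order occur in $\Sha(A_d)$ for a positive proportion of $d$. Following Bruin, Flynn and Shnidman \cite{BFS}, we say that \emph{Conjecture $(A,\ell,r)$} holds if
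\[\{d : \dim_{\FF_\ell}\Sha(A_d)[\ell]\geq r\}\]
has positive lower density.

For $\ell=2$, Smith \cite{Smith} has found the distribution of the $2^\infty$-Selmer groups for a large class of $A$. For odd $\ell$, the known cases, such as those in \cite{BKLOS,Shn,BFS}, come from rational isogenies of $\ell$-power degree. A product of local Selmer ratios gives a lower bound for the Selmer group of such an isogeny, and this bound holds throughout a congruence class of $d$. For example, \cite{BFS} treats quotients of Jacobians with real multiplication by $\sqrt3$ and a rational point of order $3$. A typical abelian variety has irreducible $\ell$-torsion, so that this source of Selmer elements is absent. We know of no earlier case of the conjecture with $\ell$ odd, $r\geq1$ and $A[\ell]$ irreducible.

A \emph{symplectic module} is a finite-dimensional $\FF_3$-vector space $M$ with a continuous action of $G_\Q$ and an equivariant non-degenerate alternating pairing $e\colon M\times M\to\mu_3$. Its splitting field is denoted $\Q(M)$. Isomorphisms $J[3]\simeq M$ are required to respect the Galois action over the field in question, as well as the pairings.

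\begin{thm}\label{main}
Let $M$ be a symplectic module of dimension $4$, and let $r\geq0$. There are a number field $F$, linearly disjoint from $\Q(M)$, and a genus two curve over $F$ whose Jacobian $J$ has $J[3]\simeq M$ and $\End(J_{\bar F})=\Z$, and satisfies Conjecture $(J,3,r)$. For this field $F$, such curves are Zariski dense in the moduli space of genus two curves.
\end{thm}

We may take $M$ to be the $3$-torsion of a sufficiently general genus two Jacobian over $\Q$. Then $G_F\to\GSp(J[3])$ is surjective.

Our second result holds over every number field.

\begin{thm}\label{anyfield}
Let $F$ be a number field, let $M$ be a symplectic module of dimension $4$, and let $r\geq0$ and $\epsilon>0$. There are finitely many genus two Jacobians $J^1,\ldots,J^k$ over $F$, with $J^i[3]\simeq M$ and $\End(J^i_{\bar F})=\Z$, such that
\[\{d : \dim_{\FF_3}\Sha(J^i_d)[3]\geq r\text{ for some }i\}\]
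has lower density at least $1-\epsilon$.
\end{thm}

\begin{cor}\label{overQ}
For every symplectic module $M$ of dimension $4$ and every $r$, there is a genus two Jacobian $J/\Q$ with $J[3]\simeq M$ and $\End(J_{\bar\Q})=\Z$ such that $\dim_{\FF_3}\Sha(J_d)[3]\geq r$ on a set of squarefree $d$ of positive upper density.
\end{cor}

The module $J_d[3]$ is the twist of $M$ by $d$. Thus $\Sha[3]$ is unbounded among the genus two Jacobians over $\Q$ whose mod $3$ representation is a given one up to quadratic twist, and it is in this sense that the representation is fixed. The earlier constructions known to us of unbounded odd torsion over $\Q$ in a fixed dimension, from Cassels \cite{Cassels} to Flynn and Shnidman \cite{FS}, use reducible torsion modules. Over a cyclic field of degree $\ell$, Matsuno \cite{Matsuno} obtained unbounded $\ell$-torsion by a form of genus theory. Individual elements have been found without isogenies by visibility \cite{CM,Fisher26}.

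The method also applies to elliptic curves, if the ground field has enough $3$-adic places.

\begin{thm}\label{elliptic}
Let $E/\Q$ be an elliptic curve and let $r\geq0$. There is an integer $N$ with the following property. Over any number field $F$ with at least $N$ places $v\mid3$ such that $[F_v:\Q_3]=3$, there is an elliptic curve $E'$ with $E'[3]\simeq E[3]$ such that $\dim_{\FF_3}\Sha(E'_d)[3]\geq r$ on a set of $d$ of positive upper density.
\end{thm}

\begin{rmk}
We do not prove the conjecture for an abelian variety given in advance, nor for any prime $\ell>3$. The field in Theorem~\ref{main} depends on $M$ and $r$. For a single Jacobian over $\Q$ we obtain only upper density.
\end{rmk}

\subsection{Methods and outline}

Jacobians with the same $3$-torsion have $3$-Selmer groups inside the same cohomology group, cut out by different local conditions. Fix a finite set $T$ of places. For each $d$, the global classes satisfying fixed local conditions outside $T$ determine a Lagrangian subspace $W_d$ of the local cohomology at $T$, as in the work of Poonen and Rains \cite{PR}. It is well known that, for a single $d$, one can enlarge a Selmer group by changing the local conditions at well-chosen primes \cite{MR,LL}. The difficulty here is that the primes must be chosen before $d$, and nothing is known about the distribution of $W_d$.

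We therefore look for a finite list of local conditions such that \emph{every} Lagrangian has a large intersection with one of them. Ramsey's theorem gives pairs of places that look alike from the other chosen places. The difference of two global classes ramified at the two members of such a pair is locally trivial at all the other pairs. It is also locally isotropic, provided that its residue is a zero of a certain quadratic form, and a zero exists when the form has at least three variables. This is carried out in Section~\ref{sec:patterns}. In Section~\ref{sec:moduli} we show that, at suitable places, every isotropic local class comes from a point on some Jacobian with $3$-torsion $M$.

To get lower density for a single Jacobian, we arrange that all the Jacobians on the list are Galois conjugate. They then have the same number of suitable twists up to each height. The Hales--Jewett theorem provides a list that forms one orbit under a group $H$ of permutations of $T$. The stabilizers in $H$ are large, but in Section~\ref{sec:fields} we realize them as wildly ramified decomposition groups above $2$.

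In Section~\ref{sec:twists} we prove the theorems. A sieve produces Jacobians with the required local conditions and a bounded number of other bad primes, and Smith's theorem shows that few of the Selmer classes come from rational points. Section~\ref{sec:examples} contains two examples, the second of which shows why the argument does not reach elliptic curves over $\Q$.

The use of pairs of primes found by the pigeonhole principle is reminiscent of Khare, Larsen and Ramakrishna \cite{KLR}. Ramsey theory appears in a different way in Smith's work on $2^\infty$-Selmer groups, and Im and Larsen \cite{IL} have used the Hales--Jewett theorem to produce rational points. Koymans and Smith \cite{KS} estimate Selmer moments in families with a constant torsion module; in our setting the module changes with $d$.

\section{Curves with prescribed $3$-torsion}\label{sec:moduli}

In this section we describe the family of Jacobians that we use, and the local conditions that occur in it. Fix a symplectic module $M$ of dimension $2g$, where $g\in\{1,2\}$. An \emph{$M$-variety} over a field of characteristic zero is a principally polarized abelian variety $A$ with an isomorphism $A[3]\simeq M$. We write $M_d$ for the quadratic twist of $M$, so that $A_d[3]\simeq M_d$.

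\subsection{The family}

The $M$-varieties have a smooth fine moduli space $\sA(M)$ over $\Q$. Let $\sA^w(M)\to\sA(M)$ be the finite \'etale cover parameterizing odd theta characteristics, that is, quadratic forms on $A[2]$ of Arf invariant $1$ that refine the Weil pairing. This cover is an isomorphism if $g=1$. If $g=2$ it has degree $6$, and its fiber over a Jacobian is the set of Weierstrass points of the curve. We use the following result; see also \cite[\S1.2]{CCR}.

\begin{thm}[{\cite{RS}, \cite[Lem.~10.2.4]{BCGP}}]
The variety $\sA^w(M)$ is rational over $\Q$.
\end{thm}

Put $m=2g-1=\dim\sA^w(M)$. We can therefore fix a non-constant $\Delta\in6\Z[t_1,\ldots,t_m]$ such that $U=\{\Delta\neq0\}\subset\mathbb A^m_\Q$ is an open subset of $\sA^w(M)$, and such that the $M$-variety at $t\in U$ is the Jacobian $J(t)$ of a curve
\[y^2=f_t(x),\qquad\deg f_t=2g+1.\]
We choose $\Delta$ so that $f_t$ has coefficients in $\Z[t,1/\Delta]$, and so that its leading coefficient and its discriminant are units in this ring. We also fix a base point $o\in U(\Q)$.

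The map $\Sp_{2g}(\Z)\to\Sp_{2g}(\FF_2)\times\Sp_{2g}(\FF_3)$ is surjective. Hence $\sA^w(M)$ is geometrically irreducible, and the geometric monodromy on $J(t)[2]$ is the full stabilizer of an odd theta characteristic. In other words, $f_t$ has Galois group $S_{2g+1}$ over $\bar\Q(t)$.

\subsection{Local conditions}

Let $k$ be a non-archimedean local field of characteristic zero. The cup product gives a non-degenerate symmetric bilinear form $(\ ,\ )$ on $\cH^1(k,M)$. A class $\alpha$ is \emph{isotropic} if $(\alpha,\alpha)=0$, and a subspace is \emph{Lagrangian} if it equals its orthogonal complement. For an $M$-variety $A/k$, let $L(A)\subset\cH^1(k,M)$ be the image of $A(k)/3A(k)$ under the Kummer map. It is Lagrangian by Tate duality. When $k$ is the completion of a number field at $v$, we write $L_v(A)$.

\begin{lemma}\label{constancy}
For each $d\in k^\times$, the subspace $L(A_d)\subset\cH^1(k,M_d)$ is a locally constant function of $A\in\sA^w(M)(k)$. Each of its values is attained on $U(k)$.
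\end{lemma}

\begin{proof}
Let $\mathcal X$ be the twist by $d$ of the universal abelian scheme over $\sA^w(M)_k$. Multiplication by $3$ is an $M_d$-torsor over $\mathcal X$, and the class of its fiber is a locally constant function on $\mathcal X(k)$. By smoothness, the map $\mathcal X(k)\to\sA^w(M)(k)$ is open. So $L(A_d)\subset L(A'_d)$ for all $A'$ near $A$, and these spaces have the same dimension. The second claim holds because $U(k)$ is dense in $\sA^w(M)(k)$.
\end{proof}

\begin{defn}
The field $k$ is \emph{flexible} if $\cH^1(k,M)$ has dimension $6$ or $8$, and every isotropic class in it lies in $L(J(t))$ for some $t\in U(k)$. A finite place of a number field is flexible if its completion is.
\end{defn}

\begin{prop}\label{flex2}
Let $g=2$. If $k$ has residue characteristic different from $3$ and $G_k$ acts trivially on $M$, then $k$ is flexible and $\dim\cH^1(k,M)=8$.
\end{prop}

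\begin{proof}
We have $\mu_3\subset k$. Hence $\cH^1(k,\FF_3)$ has a basis $\chi_1,\chi_2$, and the cup product on it is alternating and non-degenerate. Every class in $\cH^1(k,M)$ is uniquely of the form $\alpha=\chi_1\otimes m_1+\chi_2\otimes m_2$, and $\alpha$ is isotropic exactly when $e(m_1,m_2)=1$. In that case $m_1$ and $m_2$ lie in a maximal isotropic subspace $\Lambda\subset M$, so $\alpha\in\cH^1(k,\Lambda)$.

Let $E$ be the Tate curve whose parameter is the sixth power of a uniformizer. Then $G_k$ acts trivially on $E[6]$. The uniformization $k^\times\to E(k)$ shows that the Kummer image of $E(k)$ contains $\cH^1(k,\mu_3)$. Put $A=E\times E$, and choose a symplectic isomorphism $A[3]\simeq M$ carrying $\mu_3\times\mu_3$ to $\Lambda$. Then $\alpha\in L(A)$. Since $G_k$ acts trivially on $A[2]$, the surface $A$ lifts to a $k$-point of $\sA^w(M)$, and Lemma~\ref{constancy} applies.
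\end{proof}

The next proof is the argument used by Mazur \cite{Mazur} to visualize elements of order three.

\begin{prop}\label{flex1}
Let $g=1$. Every cubic extension $k$ of $\Q_3$ is flexible.
\end{prop}

\begin{proof}
The local Euler characteristic formula gives $\dim\cH^1(k,M)=6+2\dim\cH^0(k,M)$. This is $6$ or $8$, because $\mu_3\not\subset k$.

Identify $M$ with $J(o)[3]$. The period-index obstruction $\Ob\colon\cH^1(k,M)\to\mathrm{Br}(k)[3]$ is a quadratic form whose associated bilinear form is, up to sign, the cup product \cite{ONeil,CFOSS}. It therefore vanishes on any isotropic class $\alpha$. This means that $\alpha$ is represented by a smooth cubic $Y\subset\PP^2_k$: the group $M$ acts on $\PP^2$, it acts on $Y$ by translations, and the flexes of $Y$ form an $M$-torsor of class $\alpha$.

Each smooth member $Y'$ of the pencil spanned by $Y$ and its Hessian has the same flexes, and $M$ acts on it by translations \cite[\S13]{Fisher12}. This makes the Jacobian $E'$ of $Y'$ an $M$-variety, since the Weil pairing is in both cases the commutator pairing of the projective representation of $M$. The class of $Y'$ in $\cH^1(k,E')$ is the image of $\alpha$. Choose a point of $\PP^2(k)$ on none of the four singular members, and let $Y'$ be the member through it. Then $\alpha\in L(E')$, and Lemma~\ref{constancy} applies.
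\end{proof}

\section{Unavoidable local conditions}\label{sec:patterns}

This section is linear algebra and combinatorics. Fix integers $\delta\geq3$ and $s\geq1$. Let $V=L'\oplus L$ be an $\FF_3$-vector space with a non-degenerate symmetric bilinear form, for which $L'$ and $L$ are Lagrangian of dimension $\delta$. For a finite set $T$, let $V^T$ be the orthogonal sum of copies of $V$ indexed by $T$. We write $z_v$ for the component of $z\in V^T$ at $v\in T$, and $x[v]$ for the vector with component $x$ at $v$ and $0$ elsewhere.

\begin{defn}
A \emph{pattern} $P$ on $T$ consists of a subset $S\subset T$, called its support, and an isotropic vector $P(v)\in V$ for each $v\in S$. Put
\[V(P)=\{z\in V^T : z_v\in\FF_3P(v)\text{ for }v\in S,\text{ and }z_v\in L\text{ for }v\notin S\}.\]
We say that $P$ \emph{catches} a Lagrangian $W\subset V^T$ if $\dim(W\cap V(P))\geq s$.
\end{defn}

A permutation $h$ of $T$ acts on patterns by $(hP)(hv)=P(v)$. We prove two results.

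\begin{prop}\label{ramsey}
If $\#T$ is sufficiently large in terms of $\delta$ and $s$, then every Lagrangian in $V^T$ is caught by some pattern.
\end{prop}

\begin{prop}\label{orbit}
There are an integer $n\geq2$ and a finite field $\FF$ of odd degree over $\FF_2$ with the following property. Let $T=\Z/n\Z\times\FF$, and let $H$ be the group of permutations of $T$ of the form
\begin{equation}\label{E:H}
(i,x)\longmapsto(i+c,\ \lambda x+a_{i+c}),\qquad c\in\Z/n\Z,\quad\lambda\in\FF^\times,\quad a=(a_i)\in\FF^{n}.
\end{equation}
Then there is a single pattern $P$ on $T$ such that every Lagrangian in $V^T$ is caught by $hP$ for some $h\in H$.
\end{prop}

\subsection{Twins}

We first describe a Lagrangian $W\subset V^T$ by an alternating form. Let $R\subset(L')^T$ be the projection of $W$ along $L^T$. Since $W=W^\perp$, the space $W\cap L^T$ is the annihilator of $R$ in $L^T$. In particular,
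\begin{equation}\label{E:codim}
\dim\big((L')^T/R\big)=\dim(W\cap L^T).
\end{equation}
For $\xi,\xi'\in R$, choose $\eta\in L^T$ with $\xi+\eta\in W$, and put $\beta(\xi,\xi')=(\eta,\xi')$. This does not depend on $\eta$. It is alternating, because $2(\eta,\xi)=(\xi+\eta,\xi+\eta)=0$. Extend $\beta$ in any way to an alternating form on $(L')^T$, and define $b\colon(L')^T\to L^T$ by $(b(\xi),\xi')=\beta(\xi,\xi')$. For $\xi\in R$, the vector $b(\xi)-\eta$ annihilates $R$, so
\begin{equation}\label{E:graph}
\xi+b(\xi)\in W\qquad\text{for all }\xi\in R.
\end{equation}

For $v,w\in T$, let $\beta_{vw}$ be the bilinear form $(x,x')\mapsto\beta(x[v],x'[w])$ on $L'$, and let $\gamma_v\colon L'\to(L')^T/R$ be the map $x\mapsto x[v]$. We call $n$ pairs $(v_i,w_i)$, made up of $2n$ distinct elements of $T$, a \emph{system of twins} if, for every $i$,
\[\gamma_{v_i}=\gamma_{w_i},\qquad\text{and}\qquad\beta_{v_iu}=\beta_{w_iu}\quad\text{for all }u\in\{v_j,w_j\}\text{ with }j\neq i.\]

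\begin{lemma}\label{twins}
Given a system of twins, there are linearly independent vectors $z^i\in W$, one for each pair, such that the components of $z^i$ are isotropic at $v_i$ and $w_i$, are zero at $v_j$ and $w_j$ for $j\neq i$, and lie in $L$ at all other elements of $T$.
\end{lemma}

\begin{proof}
A quadratic form in $\delta\geq3$ variables over a finite field has a non-trivial zero. So there is a non-zero $x\in L'$ with $\beta_{v_iw_i}(x,x)=0$. The vector $\xi=x[v_i]-x[w_i]$ lies in $R$, since $\gamma_{v_i}=\gamma_{w_i}$. Put $z^i=\xi+b(\xi)$, which lies in $W$ by \eqref{E:graph}.

For $u\neq v_i,w_i$, the component $z^i_u$ is the element of $L$ that pairs with $x'\in L'$ to give $\beta_{v_iu}(x,x')-\beta_{w_iu}(x,x')$. It is zero if $u$ belongs to another pair. Since $\beta$ is alternating, the two remaining components satisfy
\begin{align*}
(z^i_{v_i},z^i_{v_i})&=2\beta(\xi,x[v_i])=2\beta_{v_iw_i}(x,x)=0,\\
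(z^i_{w_i},z^i_{w_i})&=2\beta(\xi,-x[w_i])=-2\beta_{v_iw_i}(x,x)=0.
\end{align*}
Finally, $z^i_{v_j}$ is non-zero exactly when $j=i$, so the $z^i$ are independent.
\end{proof}

\subsection{Finding twins}

\begin{proof}[Proof of Proposition~$\ref{ramsey}$]
If $\dim(W\cap L^T)\geq s$, then the empty pattern catches $W$. Otherwise \eqref{E:codim} shows that $\gamma_v$ takes at most $3^{\delta s}$ values. Order $T$. By the pigeonhole principle and Ramsey's theorem, there are $u_1<\cdots<u_{2s}$ in $T$ such that all the $\gamma_{u_i}$ are equal, and all the $\beta_{u_iu_j}$ with $i<j$ are equal. As $\beta_{wv}$ is minus the transpose of $\beta_{vw}$, the forms $\beta_{u_iu_j}$ with $i>j$ are equal as well. Hence the pairs $(v_i,w_i)=(u_{2i-1},u_{2i})$ form a system of twins. Take the $z^i$ from Lemma~\ref{twins}. The pattern given by $P(v_i)=z^i_{v_i}$ and $P(w_i)=z^i_{w_i}$ catches $W$.
\end{proof}

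\begin{lemma}\label{cube}
Fix $n$ and a number of colors. If $N$ is sufficiently large and $\FF=\FF_{2^N}$, then every coloring of $\FF^n$ is constant on some set $a+\lambda\{0,1\}^n$ with $a\in\FF^n$ and $\lambda\in\FF^\times$.
\end{lemma}

\begin{proof}
A basis $e_1,\ldots,e_N$ of $\FF$ over $\FF_2$ identifies $\FF^n$ with the words of length $N$ in the alphabet $\{0,1\}^n$. By the Hales--Jewett theorem \cite{HJ}, there is a monochromatic combinatorial line. This is a set of words obtained by fixing the letters outside a non-empty set $I$ of positions, and placing one variable letter in all the positions in $I$. It has the required form, with $\lambda=\sum_{j\in I}e_j$.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{orbit}$]
Let $n$ be $s$ times the number of ordered pairs of isotropic vectors in $V$. Let $\FF=\FF_{2^N}$, where $N$ is odd and large in terms of $\delta$ and $s$. Choose a pattern $P$ with support $\Z/n\Z\times\{0,1\}$ such that each ordered pair of isotropic vectors occurs as $(P(i,0),P(i,1))$ for exactly $s$ values of $i$.

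Let $W\subset V^T$ be Lagrangian. If $\dim(W\cap L^T)\geq s+2n\delta$, then the vectors in $W\cap L^T$ that vanish on the support of $P$ form a space of dimension at least $s$, so $P$ catches $W$. By \eqref{E:codim}, we may therefore assume that $(L')^T/R$ has dimension less than $s+2n\delta$. Color $a\in\FF^n$ by the list of all
\[\gamma_{(i,a_i)}\qquad\text{and}\qquad\beta_{(i,a_i)(j,a_j)}\quad(i\neq j).\]
The number of colors is bounded independently of $N$ and $W$. So Lemma~\ref{cube} gives a monochromatic set $a+\lambda\{0,1\}^n$. Put $v_i=(i,a_i)$ and $w_i=(i,a_i+\lambda)$. Comparing points of this set that differ only in the $i$-th coordinate, we see that the pairs $(v_i,w_i)$ form a system of twins. Take the $z^i$ from Lemma~\ref{twins}.

For $c\in\Z/n\Z$, let $h_c\in H$ be given by \eqref{E:H} with these $a$ and $\lambda$. The support of $h_cP$ consists of all the $v_i$ and $w_i$, and $z^i$ lies in $V(h_cP)$ whenever
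\begin{equation}\label{E:match}
\big(P(i-c,0),P(i-c,1)\big)=\big(z^i_{v_i},z^i_{w_i}\big).
\end{equation}
For each $i$, this holds for exactly $s$ values of $c$. By averaging, there is a $c$ for which \eqref{E:match} holds for at least $s$ values of $i$. Then $h_cP$ catches $W$.
\end{proof}

\section{Number fields with many automorphisms}\label{sec:fields}

We keep $n$, $\FF$, $T$ and $H$ as in Proposition~\ref{orbit}. The goal of this section is to realize $T$ as a set of places, permuted by a Galois group $H$. The action of $H$ on $T$ is transitive, and the stabilizer of $(0,0)$ is
\[D=\FF^{n-1}\rtimes\FF^\times.\]
Since $\FF$ has odd degree over $\FF_2$, the order of $D$ is prime to $3$.

\begin{lemma}\label{localfield}
There is a finite extension $k_0/\Q_2$ such that $G_{k_0}$ acts trivially on $M$, and such that $k_0$ has a Galois extension $k$ with group $D$.
\end{lemma}

\begin{proof}
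Choose $k_0$ to split $M$ and to have residue degree at least $n-1$. Let $k_1/k_0$ be the unramified extension of degree $\#\FF^\times$, and identify its Galois group $\Gamma$ with $\FF^\times$. As a $\Gamma$-module, $k_1^\times$ is the product of $\Z$, the roots of unity of odd order, and the principal units. The last factor surjects equivariantly onto the additive group of the residue field of $k_1$. By the normal basis theorem, this is a free $\FF_2[\Gamma]$-module of rank at least $n-1$, so it surjects onto $\FF^{n-1}$.

Local class field theory now gives a field $k\supset k_1$, Galois over $k_0$, whose group is an extension of $\FF^\times$ by the module $\FF^{n-1}$. The extension splits because the orders are coprime.
\end{proof}

\begin{prop}\label{globalfield}
There is a Galois extension of number fields $F/F_0$ with group $H$, and a place $v_0$ of $F_0$ with completion $k_0$, such that the places of $F$ above $v_0$ form an $H$-set isomorphic to $T$. The field $F$ can be chosen linearly disjoint from $\Q(M)$.
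\end{prop}

\begin{proof}
We use Krasner's lemma, and the fact that Hilbert's irreducibility theorem is compatible with weak approximation \cite{Ekedahl}. First choose a number field $K$, linearly disjoint from $\Q(M)$, that has $k_0$ as a completion. Next choose a polynomial of degree $\#H$ over $K$ whose Galois group over $K\cdot\Q(M)$ is the full symmetric group, and which defines over $k_0$ the product of $[H:D]$ copies of $k$. Its splitting field $F$ over $K$ is linearly disjoint from $\Q(M)$.

Let $w$ be a place of $F$ above the chosen place of $K$. Its decomposition group is isomorphic to $D$, and acts freely on the roots. We can therefore label the roots by the elements of $H$ so that this group acts as $D$ does by left multiplication. Left multiplication embeds $H$ in $\Gal(F/K)$. Let $F_0$ be the fixed field of $H$, and let $v_0$ be the place below $w$. The decomposition group of $w$ over $F_0$ is still $D$. Hence $v_0$ has completion $k_0$, and the places above it correspond to $H/D\simeq T$.
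\end{proof}

\section{Quadratic twists and $3$-torsion in $\Sha$}\label{sec:twists}

In this section we prove Theorems~\ref{main}, \ref{anyfield} and \ref{elliptic}. Let $F$ be a number field, and let $T$ be a finite set of flexible places at which $\cH^1(F_v,M)$ has the same dimension $2\delta$. For each $v\in T$, fix an isometry
\begin{equation}\label{E:isometry}
\cH^1(F_v,M)\simeq V\qquad\text{carrying }L_v(J(o))\text{ to }L.
\end{equation}
We ignore the archimedean places, where the cohomology of $M_d$ vanishes.

\begin{defn}
Let $C\geq0$, and let $P$ be a pattern on $T$ with support $S$. A point $t\in U(F)$ \emph{realizes $P$ with $C$ exceptions} if the following hold.
\begin{enumerate}
\item We have $P(v)\in L_v(J(t))$ for $v\in S$, and $L_v(J(t))=L$ for $v\in T\setminus S$.
\item There is a set of at most $C$ places, none above $3$, such that $L_v(J(t)_d)=L_v(J(o)_d)$ for all $d$ and all $v\notin T$ outside this set.
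\item The polynomial $f_t$ has Galois group $S_{2g+1}$ over $F$.
\end{enumerate}
\end{defn}

\begin{thm}\label{realize}
There is an integer $C$, depending only on the degree of $\Delta$, such that for all $F$ and $T$ as above, every pattern on $T$ is realized with $C$ exceptions by a Zariski dense set of $t\in U(F)$.
\end{thm}

It is essential that $C$ does not depend on $F$ or $T$, since these will be chosen in terms of $C$. We postpone the proof to the end of the section, and first deduce the main theorems. From now on, ``realizes'' refers to this $C$, and we apply Section~\ref{sec:patterns} with
\[s=r+4C+1.\]

\subsection{Selmer groups and ranks}

Suppose that $d$ is a square at every place of $T$. A choice of local square roots identifies $M_d$ with $M$, and $J(t)_d$ with $J(t)$, over each $F_v$ with $v\in T$. Let
\[X_d=\{x\in\cH^1(F,M_d) : x_v\in L_v(J(o)_d)\text{ for all }v\notin T\},\]
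and let $W_d$ be the image of $X_d$ in $V^T$. The conditions outside $T$ are self-dual, so $W_d$ is Lagrangian by Poitou--Tate duality.

\begin{lemma}\label{selmer}
If $t$ realizes $P$ and $P$ catches $W_d$, then $\dim_{\FF_3}\Sel_3(J(t)_d)\geq r+1$.
\end{lemma}

\begin{proof}
The classes in $X_d$ whose image lies in $V(P)$ form a space of dimension at least $s$. By (1) and (2), they satisfy the local conditions of $J(t)_d$ at all but the exceptional places. An exceptional place $v$ is prime to $3$, so $\dim L_v(J(o)_d)=\dim\cH^0(F_v,M_d)\leq4$. Requiring the classes to vanish at all exceptional places therefore lowers the dimension by at most $4C$.
\end{proof}

The following theorem of Smith controls the Mordell--Weil rank.

\begin{thm}[{\cite[Thm.~2.14 and \S3]{Smith}}]\label{smith}
Let $J$ be the Jacobian of $y^2=f(x)$ over a number field $F$, where $f$ has degree $2g+1\in\{3,5\}$ and Galois group $S_{2g+1}$. Then the $2^\infty$-Selmer group of $J_d$ has corank at most $1$ for all $d$ outside a set of density zero.
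\end{thm}

This is the alternating case of Smith's theorem. Its conditions on $J[2]$ hold because this module is absolutely irreducible and $\cH^1(S_{2g+1},J[2])=0$. Smith's height differs from ours by a bounded factor, which does not change the sets of density zero.

\begin{cor}\label{sha}
Suppose that $t$ realizes a pattern. For all $d$ outside a set of density zero,
\[\dim_{\FF_3}\Sha(J(t)_d)[3]\geq\dim_{\FF_3}\Sel_3(J(t)_d)-1.\]
If $g=2$, then moreover $\End(J(t)_{\bar F})=\Z$.
\end{cor}

\begin{proof}
Only finitely many twists have a rational point of order $3$, so the inequality follows from (3) and Theorem~\ref{smith}. Zarhin \cite{Zarhin} proved that the Jacobian of $y^2=f(x)$ has no non-trivial geometric endomorphisms when $f$ is a quintic with Galois group $S_5$.
\end{proof}

We also use the equidistribution of squareclasses at finitely many places \cite{Wood}. The conditions that $d$ be a square at the various $v\in T$ are independent, and each has positive density. If $v$ has odd residue characteristic, this density is $1/(2+2/\Nm v)\geq3/8$.

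\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Apply Proposition~\ref{orbit} with $\delta=4$, to obtain $H$, $T$ and $P$. Take $F/F_0$ from Proposition~\ref{globalfield}, and regard $T$ as the set of places of $F$ above $v_0$. These places are flexible by Proposition~\ref{flex2}.

For $v\in T$, the degree $[F_v:k_0]=\#D$ is prime to $3$. So the restriction map
\[\cH^1(k_0,M)\longrightarrow\cH^1(F_v,M)\]
is injective. It is an isomorphism, as both sides have dimension $8$. It multiplies the bilinear form by $\#D$, and it carries the Kummer image of $J(o)(k_0)$ onto $L_v(J(o))$. We take $V$ to be $\cH^1(k_0,M)$ with the rescaled form, and we use these maps in \eqref{E:isometry}. Then the map $\cH^1(F_v,M)\to\cH^1(F_{hv},M)$ induced by any $h\in H$ becomes the identity of $V$.

Let $t\in U(F)$ realize $P$, and put $J=J(t)$. The family over $U$, its level structure and the point $o$ are defined over $\Q$. Hence $ht$ realizes $hP$ for every $h\in H$, and $h$ induces an isomorphism
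\begin{equation}\label{E:conjugate}
\Sel_3(J_{h^{-1}d})\simeq\Sel_3(J(ht)_d).
\end{equation}

Let $\sD$ be the set of $d$ that are squares at all places of $T$. It is stable under $H$, and has a density $\mu>0$. Let $\sG$ be the set of $d\in\sD$ with $\dim_{\FF_3}\Sel_3(J_d)\geq r+1$. For any $d\in\sD$, some $hP$ catches $W_d$. By Lemma~\ref{selmer} and \eqref{E:conjugate}, we then have $h^{-1}d\in\sG$. Therefore
\[\sD=\bigcup_{h\in H}h\sG.\]
The action of $H$ preserves heights, so $\sG$ has lower density at least $\mu/\#H$. By Corollary~\ref{sha}, Conjecture $(J,3,r)$ holds and $\End(J_{\bar F})=\Z$. The last claim of the theorem follows from Theorem~\ref{realize}, since $U$ dominates the moduli space of genus two curves.
\end{proof}

\begin{proof}[Proof of Theorems~$\ref{anyfield}$ and~$\ref{elliptic}$]
In the case of Theorem~\ref{elliptic}, put $M=E[3]$ and $\epsilon=1/2$. Let $N_0$ be large enough that Proposition~\ref{ramsey} applies to sets of size $N_0$, for both $\delta=3$ and $\delta=4$. By the law of large numbers, there is an $N_1$, independent of $F$, with the following property. Given $N_1$ places of odd residue characteristic, the $d$ that are squares at $N_0$ or more of them have density at least $1-\epsilon$.

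We choose a set $T_1$ of $N_1$ flexible places of odd residue characteristic, all with the same $\delta$. For $g=2$ we take places prime to $6$ that split completely in $F\cdot\Q(M)$, and use Proposition~\ref{flex2}. For $g=1$ we put $N=2N_1$, and use Proposition~\ref{flex1}.

For each subset $T\subset T_1$ of size $N_0$ and each pattern on $T$, choose a point $t$ realizing that pattern. This gives finitely many Jacobians $J(t)$. If $d$ is a square at all places of such a $T$, then some pattern catches $W_d$, by Proposition~\ref{ramsey}. By Lemma~\ref{selmer}, one of our Jacobians has $\dim_{\FF_3}\Sel_3(J(t)_d)\geq r+1$. After removing finitely many sets of density zero, Corollary~\ref{sha} gives $\dim_{\FF_3}\Sha(J(t)_d)[3]\geq r$. This proves Theorem~\ref{anyfield} and its analogue for $g=1$.

If a finite union of sets has positive lower density, then one of the sets has positive upper density. This gives Theorem~\ref{elliptic}, and also Corollary~\ref{overQ}.
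\end{proof}

\subsection{Realizing a pattern}

It remains to prove Theorem~\ref{realize}. We use the Brun--Hooley sieve \cite{FH}, and give the details in order to make the uniformity in $F$ clear.

\begin{proof}[Proof of Theorem~$\ref{realize}$]
Put $\kappa=\deg\Delta$ and $\nu=[F:\Q]$. Choose an integer $b\geq1$, depending only on $\kappa$, such that the numbers $k_j=2bj$ satisfy
\begin{equation}\label{E:b}
\exp(2\kappa)\sum_{j\geq1}\frac{\kappa^{k_j+1}}{(k_j+1)!}\leq\frac12.
\end{equation}
We show that $C=(16b+4)\kappa$ works. The implied constants below may depend on everything except the parameter $X$ and the ideal $\fa$.

Let $\Sigma\supset T$ be a finite set of primes containing those that divide all coefficients of $\Delta$, and those of bad reduction for $J(o)$. In particular, it contains the primes above $6$. We also include all primes of norm at most some large bound. By Mertens' theorem, and because $\log2<1$, we can do this so that
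\begin{equation}\label{E:mertens}
\Nm\fp\geq2\kappa\ \text{ for }\fp\notin\Sigma,\qquad\sum_{\fp\notin\Sigma,\ x<\Nm\fp\leq x^2}\frac1{\Nm\fp}\leq1\ \text{ for all }x\geq1.
\end{equation}

For $v\in S$, use flexibility to choose $t_v\in U(F_v)$ with $P(v)\in L_v(J(t_v))$. For $v\in\Sigma\setminus S$, put $t_v=o$. By Lemma~\ref{constancy} and strong approximation, there are a $\Sigma$-integral point $u\in F^m$ and an integral ideal $\fm$ supported on $\Sigma$ such that every $t\in u+\fm^{\oplus m}$ lies in $U(F)$ and satisfies
\[L_v(J(t)_d)=L_v(J(t_v)_d)\qquad\text{for all }v\in\Sigma\text{ and }d\in F_v^\times.\]
Such a $t$ satisfies (1).

Suppose that $v\notin\Sigma$ does not divide $\Delta(t)$. Then $J(t)$ and $J(o)$ have good reduction at $v$. If $d$ has even valuation at $v$, then $L_v(J(t)_d)$ and $L_v(J(o)_d)$ both equal the unramified subgroup. If $d$ has odd valuation, then $\cH^1(F_v,M_d)=0$. So (2) holds if $\Delta(t)$ has at most $C$ prime factors outside $\Sigma$.

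Let $\mathcal B$ be the set of $t\in u+\fm^{\oplus m}$ whose coordinates have absolute value at most $X$ in every complex embedding, so that $\#\mathcal B\asymp X^{m\nu}$. For a squarefree ideal $\fa$ prime to $\Sigma$, let $\rho(\fa)$ be the proportion of residue classes modulo $\fa$ on which $\Delta$ vanishes. Then $\rho$ is multiplicative and $\rho(\fp)\leq\kappa/\Nm\fp$. The lattice $\fm\fa$ has a fundamental domain of diameter $O((\Nm\fa)^{1/\nu})$. Counting lattice points gives
\begin{equation}\label{E:level}
\frac{\#\{t\in\mathcal B:\fa\mid\Delta(t)\}}{\#\mathcal B}=\rho(\fa)\big(1+O(X^{-1/2})\big)\qquad\text{for }\Nm\fa\leq X^{\nu/2}.
\end{equation}

Put $z=X^{\nu/(16b+4)}$. For $j\geq1$, let $\sP_j$ be the set of $\fp\notin\Sigma$ with $z^{2^{-j}}<\Nm\fp\leq z^{2^{1-j}}$, and let $\omega_j(t)$ be the number of these primes that divide $\Delta(t)$. Only finitely many $\sP_j$ are non-empty. Define
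\[\phi_j=\sum_{i=0}^{k_j}(-1)^i\binom{\omega_j}{i},\qquad\psi_j=\binom{\omega_j}{k_j+1}.\]
The Bonferroni inequalities say that $0\leq\phi_j-\mathbf 1_{\omega_j=0}\leq\psi_j$. By telescoping,
\begin{equation}\label{E:sieve}
\prod_j\mathbf 1_{\omega_j=0}\ \geq\ \prod_j\phi_j-\sum_j\psi_j\prod_{i\neq j}\phi_i\ =\ \sum_\fa\theta_\fa\mathbf 1_{\fa\mid\Delta(t)}.
\end{equation}
Here $\theta_\fa\in\{0,\pm1\}$. If $\theta_\fa\neq0$, then $\fa$ is a squarefree product with at most $k_j+1$ primes from each $\sP_j$, so $\Nm\fa\leq z^{8b+2}=X^{\nu/2}$.

The sum $\sum\theta_\fa\rho(\fa)$ is the expectation of the middle expression in \eqref{E:sieve}, when the events $\fp\mid\Delta(t)$ are replaced by independent events of probability $\rho(\fp)$. In this model, \eqref{E:mertens} gives
\[\mathbb E\phi_j\geq\prod_{\fp\in\sP_j}(1-\rho(\fp))\geq\exp(-2\kappa),\qquad\mathbb E\psi_j\leq\frac{\kappa^{k_j+1}}{(k_j+1)!}.\]
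By \eqref{E:b}, it follows that
\[\sum_\fa\theta_\fa\rho(\fa)=\Big(1-\sum_j\frac{\mathbb E\psi_j}{\mathbb E\phi_j}\Big)\prod_j\mathbb E\phi_j\geq\frac12\prod_{\fp\notin\Sigma,\ \Nm\fp\leq z}(1-\rho(\fp))\gg(\log X)^{-\kappa}.\]

Now average \eqref{E:sieve} over $\mathcal B$. The errors in \eqref{E:level} contribute $O(X^{-1/2}(\log X)^\kappa)$. So there are $\gg X^{m\nu}(\log X)^{-\kappa}$ points $t\in\mathcal B$ for which every prime factor of $\Delta(t)$ outside $\Sigma$ has norm greater than $z$. The part of $\Delta(t)$ prime to $\Sigma$ has norm $O(X^{\nu\kappa})=O(z^C)$. For $X$ large, it therefore has at most $C$ prime factors, and these points satisfy (2).

The points that fail (3) form a thin set, and so do the points of any proper closed subvariety of $U$. By Cohen's theorem \cite[Thm.~3.4.4]{Serre}, a thin set contains $O(X^{(m-1/2)\nu}\log X)$ points of $\mathcal B$. This is negligible, and the theorem follows.
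\end{proof}

\section{Examples}\label{sec:examples}

We first give fields to which Theorem~\ref{elliptic} applies.

\begin{example}
The curve $E\colon y^2+y=x^3-x$ has conductor $37$ and surjective mod $3$ representation. Let $q_1,\ldots,q_j$ be distinct primes congruent to $1$ modulo $12$ and different from $37$, and put
\[F=\Q\big(\cos(2\pi/7),\sqrt{q_1},\ldots,\sqrt{q_j}\big).\]
The prime $3$ is inert in the cubic subfield and splits in each $\Q(\sqrt{q_i})$. So $F$ has $2^j$ places above $3$, each of local degree $3$. No prime ramifies in both $F$ and $\Q(E[3])$, so these fields are linearly disjoint. Given $r$, we conclude that for all large $j$ there is an elliptic curve $E'/F$ with surjective mod $3$ representation such that $\dim_{\FF_3}\Sha(E'_d)[3]\geq r$ on a set of $d$ of positive upper density.
\end{example}

For an elliptic curve, $\cH^1(F_v,E[3])$ has dimension at most $4$ at every place $v\nmid3$. The next example shows that Proposition~\ref{ramsey} fails in this dimension.

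\begin{example}
Let $L'=L=\FF_3^2$, paired by the dot product. The form $x\cdot x$ has no non-trivial zero on $\FF_3^2$. Let $T=\{1,\ldots,N\}$, and let $W\subset V^T$ consist of the vectors with components $(x_v,y_v)\in L'\oplus L$ such that
\[y_v=\sum_{w>v}x_w-\sum_{w<v}x_w.\]
This is the graph of an alternating form, so it is Lagrangian. For $0\leq v\leq N$, put $\sigma_v=\sum_{w>v}x_w-\sum_{w\leq v}x_w$. Then $\sigma_{v-1}=y_v+x_v$ and $\sigma_v=y_v-x_v$. Hence the component at $v$ is isotropic if and only if
\[\sigma_{v-1}\cdot\sigma_{v-1}=\sigma_v\cdot\sigma_v.\]
If all components are isotropic and $\sigma_0=0$, then every $\sigma_v$ is zero, and so is the vector. It follows that
\[\dim\Big(W\cap\bigoplus_{v\in T}L_v\Big)\leq2\]
for every choice of Lagrangians $L_v\subset V$, however large $N$ is. An extension of Corollary~\ref{overQ} to elliptic curves along these lines would need arithmetic information about the spaces $W_d$.
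\end{example}

\end{document}
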